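\documentclass[journal,onecolumn,a4paper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\sym}{\mathsf{sym}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}

\title{Higher Rates and a General Converse for Quantum Private Information Retrieval from Coded and Colluding Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

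\begin{abstract}
In quantum private information retrieval (QPIR), entangled servers send quantum systems to a user who wants one of $m$ classical files and must hide its index. We study $[n,k]$ maximum distance separable (MDS) coded storage with $t\le n-k$ colluding servers. Allaix \emph{et al.} achieved a rate of about $2/n$ for $t=n-k$, and later $\min\{1,2r/n\}$, where $r=n-k-t+1$, for generalized Reed--Solomon (GRS) codes. We show that $2r/n$, whenever it is below one, can be exceeded for every finite $m$. The gain can be an unbounded factor, and for $k\ge2$ it persists under server privacy. We also prove an upper bound that places no restriction on the servers' operations. For GRS codes, these results determine the capacity within an absolute constant factor for all parameters, and show that its limit as $m\to\infty$ is $\min\{1,2r/n\}$. The same argument proves the conjectured limit $r/n$ of the classical capacity. For replicated storage we find the exact QPIR capacity for every $m$.
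\end{abstract}

\section{Introduction}

Private information retrieval (PIR), which goes back to Chor \emph{et al.} \cite{chor}, asks how to fetch a file while hiding its index from the servers (user privacy). A scheme is \emph{symmetric} if it also hides the other files from the user (server privacy). Its rate is the ratio of file size to download size, and the supremum of rates is the capacity. We consider $m\ge2$ files, stored on $n$ servers with an $[n,k]$-MDS code, where any $t$ servers may collude and $1\le t\le n-k$. Throughout,
\[
\tau=k+t-1,\qquad r=n-\tau .
\]

The classical capacity is known for $k=1$ \cite{sjcoll} and for $t=1$ \cite{bu}. The rate $r/n$ is achievable for every MDS code if $n=k+t$ \cite{tge}, and for GRS codes in general \cite{fghk}. For finitely many files it can be raised to $(r/n)/(1-(\tau/n)^m)$ \cite{lifting,hflh}, and further in some cases \cite{sjconj,squeeze}. The limit of the capacity as $m\to\infty$ was conjectured to be $r/n$ \cite{fghk,taj}. For $k,t\ge2$, the matching upper bounds known to us concern restricted classes of linear schemes \cite{hflh,sz}.

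Song and Hayashi studied QPIR with classical queries and quantum responses from entangled servers. For replicated storage they showed that the symmetric capacity is $\min\{1,2(n-t)/n\}$ \cite{shall,shcoll}. Allaix, Holzbaur, Pllaha and Hollanti \cite[Theorem~1]{source} treated MDS-coded storage with $n=k+t$, and obtained a symmetric scheme of rate $2/n$ for even $n$ and $2/(n+1)$ for odd $n$. This was improved to $\min\{1,2r/n\}$ for GRS codes \cite{highrate,jsac}. The work closest to ours is \cite{jsac}. It proves that this rate is asymptotically optimal for $t=1$, and for stabilizer and dimension-squared schemes induced by strongly linear PIR. It leaves the general case open. Table~\ref{tab} compares these results with ours.

\begin{table}[ht]
\centering
\caption{Capacity results for $[n,k]$-GRS coded storage with $t$-collusion.}
\label{tab}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}
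\hline
\textsc{Capacities} & Earlier work & This paper\\ \hline
PIR, $m\to\infty$ & $\ge r/n$, equality conjectured \cite{fghk,taj} & $=r/n$\\ \hline
QPIR, $m\to\infty$ & $\ge\min\{1,2r/n\}$ \cite{highrate,jsac} & $=\min\{1,2r/n\}$\\ \hline
QPIR, finite $m$ & $\ge\min\{1,2r/n\}$ \cite{highrate,jsac} & $\Theta\big(\max\{r,\sqrt{kt/m},n/m\}/n\big)$\\ \hline
Symmetric QPIR, finite $m$, $k\ge2$, $2r<n$ & $\ge 2r/n$ \cite{highrate,jsac} & $>2r/n$\\ \hline
QPIR, finite $m$, $k=1$, $2r<n$ & $\ge 2r/n$ \cite{shcoll} & exact value (Theorem~\ref{thm:rep})\\ \hline
\end{tabular}
\end{table}

\subsection{Contributions}

We give two schemes and two upper bounds. The first scheme (Theorem~\ref{thm:first}) is for GRS codes, is symmetric, and has zero error. For each integer $0\le c<\min\{k,t\}$ it has rate
\[
\left(\frac{n}{\min\{n,2(r+c)\}}+\frac{nmc}{kt}\right)^{-1}.
\]
The case $c=0$ recovers the rate of \cite{highrate,jsac}. For $k=t=n/2$ and $m=n$, a suitable $c$ gives a rate of at least $1/(3\sqrt n)$, while the classical and quantum rates quoted above are $O(1/n)$.

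The second scheme (Theorem~\ref{thm:second}) has vanishing error and exceeds $2r/n$ for \emph{every} finite $m$ whenever $2r<n$. If $k\ge2$, so does its symmetric version. Besides GRS codes, it covers every MDS code with $n=k+t$, which is the setting of \cite{source}.

The first upper bound (Theorem~\ref{thm:conv}) holds for all MDS codes and all schemes, classical or quantum. For GRS codes it settles both asymptotic capacities (Corollary~\ref{cor:limit}) and determines the QPIR capacity, with or without server privacy, within a factor of $9$ (Corollary~\ref{cor:order}). The second upper bound (Theorem~\ref{thm:rep}) shows that the second scheme is exactly optimal for $k=1$. We do not determine the exact capacity for finite $m$ when $k\ge2$ and $2r<n$.

\section{Basics on PIR and Quantum Information}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $\ip{\cdot}{\cdot}$ for the standard bilinear form, and $\star$ for the coordinatewise product. The polynomials over $\F_q$ of degree less than $\nu$ form the space $\F_q[x]_{<\nu}$. A set used as a subscript collects the objects that it indexes. Logarithms and entropies are to base $q$.

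\subsection{Linear Codes and Distributed Storage}\label{sec:codes}

The files $x^1,\dots,x^m\in\F_q^{\beta\times k}$ are independent and uniform. Each row, or \emph{stripe}, is encoded with a linear $[n,k]$-MDS code $\cC$. Server $s$ stores the $s$-th column $y_s^i\in\F_q^\beta$ of each encoded file, and $y_s=(y_s^1,\dots,y_s^m)$. We use $X^i,Y_s^i,Y_s$ for the corresponding random variables. Any $k$ of $Y_1^i,\dots,Y_n^i$ are independent and determine $X^i$.

Several stripes over $\F_q$ can be read as one stripe over an extension field, encoded with the same generator matrix. This changes neither the stored data nor the rate, so in the constructions we assume $q\ge2n$. Fix distinct $\lambda_1,\dots,\lambda_n,\omega_1,\dots,\omega_n\in\F_q$. Put $u_s=\prod_{s'\ne s}(\lambda_s-\lambda_{s'})^{-1}$ and $\cP_\nu=\{(f(\lambda_s))_{s\in[n]}:f\in\F_q[x]_{<\nu}\}$. Lagrange interpolation gives
\begin{equation}\label{eq:res}
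\sum_{s=1}^n u_sf(\lambda_s)=0\qquad\text{if }\deg f\le n-2,
\end{equation}
and hence $\cP_\nu^\perp=u\star\cP_{n-\nu}$. When $\cC$ is a GRS code, we take the $\lambda_s$ to be its evaluation points. Each server may rescale its symbols, so we then assume $\cC=u\star\cP_k$.

Both schemes use the following matrices.

\begin{lemma}\label{lem:matrix}
Let $1\le p\le p'\le n$. There is a $p'\times p'$ matrix $\bG(x)$ of polynomials of degree at most $p'-p$ such that every $\bG(\lambda_s)$ is invertible and, if $\bH(x)$ consists of the first $p$ rows of $\bG(x)$, the map
\[
(\F_q[x]_{<p})^{p'}\longrightarrow(\F_q[x]_{<p'})^{p},\qquad z\longmapsto\bH z
\]
is a bijection.
\end{lemma}
\begin{proof}
For $\ell\in[p']$ let $U_\ell=\{\ell,\dots,\ell+p-1\}\subseteq[p']$, read cyclically. Set
\[
g_\ell(x)=\prod_{e\in[p']\setminus U_\ell}(x-\omega_e),\qquad \bG_{j\ell}(x)=\omega_\ell^{\,j-1}g_\ell(x).
\]
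Then $\bG(\lambda_s)$ is a Vandermonde matrix times an invertible diagonal matrix. Suppose $\bH z=0$. Evaluating at $\omega_e$ gives
\[
\sum_{\ell:\,e\in U_\ell}\omega_\ell^{\,j-1}g_\ell(\omega_e)z_\ell(\omega_e)=0,\qquad j\in[p].
\]
The sum has $p$ terms and $g_\ell(\omega_e)\ne0$ in each. This Vandermonde system forces $z_\ell(\omega_e)=0$ whenever $e\in U_\ell$. Thus $z_\ell$ has $p$ roots and is zero. The map is therefore injective, and both spaces have dimension $pp'$.
\end{proof}

\subsection{Quantum Information}\label{sec:quantum}

We write $H$ and $I$ for von Neumann entropy and mutual information. We use the chain rule, data processing, and strong subadditivity, together with the following standard facts (see \cite[Chapters~11 and~12]{nc}). Here $\cA,\cB,\cB'$ are disjoint systems and $U,U',Z$ are classical.
\begin{itemize}
\item[(E1)] $|H(\cA|\cB)|\le\log\dim\cA$, so $I(U;\cA|\cB)\le2\log\dim\cA$. Also $I(U;\cA)\le\log\dim\cA$.
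\item[(E2)] If $U,U'$ are independent given $Z$, then $I(U;\cA|Z)\le I(U;\cA U'|Z)=I(U;\cA|U'Z)$.
\item[(E3)] $H(\cA\cB)\ge H(\cA)-H(\cB)$ (Araki--Lieb), and $H(\cA|\cB)+H(\cA|\cB')\ge0$ (weak monotonicity).
\end{itemize}

\subsubsection*{Sum transmission protocol}
In a \emph{$\nu$-round}, each server $s$ has an input $a_s\in\F_q$, and the user learns $\sum_sh(\lambda_s)a_s$ for all $h\in\F_q[x]_{<\nu}$. The following known protocol provides one $\nu$-round and one $(n-\nu)$-round for a download of $n$ qudits, that is, systems of dimension $q$. It is a case of the stabilizer construction in \cite{shcoll,jsac} and of the $N$-sum box \cite{nsum}.

Let $V=\cP_\nu^\perp$ and let $\chi$ be a nontrivial additive character of $\F_q$. The servers share $|V|^{-1/2}\sum_{v\in V}\ket v$. Server $s$, with inputs $a_s$ and $a_s'$ for the two rounds, sets $b_s=a'_s/u_s$. It applies $\ket{v_s}\mapsto\chi(b_sv_s)\ket{v_s+a_s}$ and sends its qudit. The user receives
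\[
|V|^{-1/2}\sum_{v\in V}\chi(\ip bv)\ket{v+a}.
\]
Two such states agree up to a phase if they have the same cosets $a+V$ and $b+V^\perp$, and are orthogonal otherwise. A measurement thus reveals both cosets. Since $V^\perp=\cP_\nu$ and $V=u\star\cP_{n-\nu}$, these are the outputs of the two rounds. An $n$-round reveals all its inputs, and we say that they are sent \emph{in the clear}.

\subsection{Private Information Retrieval}

The servers share an arbitrary state on finite-dimensional systems $\cB_1,\dots,\cB_n$, which may include common randomness. The user has private randomness $\Omega$ with finite range. The shared state, $\Omega$ and the files are independent. To retrieve $x^K$, the user computes classical queries $Q_1,\dots,Q_n$ from $(K,\Omega)$. Server $s$ applies to $\cB_s$ a quantum channel determined by $(Q_s,y_s)$ and sends the output $\cA_s$, whose dimension may depend on $Q_s$. The user estimates $x^K$ by a measurement of $\cA=\cA_{[n]}$ that depends on $(K,\Omega)$. The \emph{error} is the probability of a wrong estimate, maximized over $K$.

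\begin{definition}[Privacy]
A scheme is \emph{$t$-private} if, for every set $T$ of $t$ servers, the distribution of $Q_T$ does not depend on $K$. It is \emph{symmetric} if, in addition, for each value of $(K,\Omega)$ the state of $\cA$ depends on the files only through $x^K$.
\end{definition}

As in \cite{source,jsac}, server privacy refers to a user who follows the protocol.

\begin{definition}[Rate and capacity]
Let $d_s$ be the expectation of $\log\dim\cA_s$; by privacy it does not depend on $K$. The \emph{rate} is $k\beta/\sum_sd_s$. For a given storage code, the \emph{capacity} $C_m$ is the supremum of the limiting rates of sequences of $t$-private schemes, with arbitrary $\beta$, whose error tends to zero. Restricting to symmetric schemes defines $C_m^\sym$. Restricting to classical $\cB_s$ and $\cA_s$ defines $C_m^\cl$.
\end{definition}

The upload is not counted. In both of our schemes, decodability is decided by the queries alone, so the same queries can serve any number of consecutive pieces of a long file.

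Call a scheme \emph{linear} if it has the following form. It makes a fixed sequence of uses of the sum transmission protocol, in which server $s$ has $N$ inputs in total, forming $a_s\in\F_q^N$. The user decodes from $\Phi a$, where $a=(a_1,\dots,a_n)$ and $\Phi$ is a matrix of fixed size determined by $(K,\Omega)$. The vector $\Phi a$ is computable from the outputs for every $a\in\F_q^{nN}$, and for the prescribed inputs it depends on no file other than $x^K$.

Masking the responses with common randomness is the usual way to obtain server privacy \cite{gikm,ws}. We need a version in which the queries select the masks.

\begin{lemma}\label{lem:mask}
Suppose that, in a $t$-private linear scheme, every nontrivial combination of the rows of $\Phi$ involves inputs of more than $t$ servers. Then there is a symmetric scheme with the same rate and error.
\end{lemma}
\begin{proof}
The rows of $\Phi$ are independent, so $e=\dim\ker\Phi$ is fixed. The user draws a uniformly random ordered basis of $\ker\Phi$, writes it as the columns of an $nN\times e$ matrix $\bM$, and sends server $s$ its $N$ rows $\bM_s$. The servers share a uniform $\zeta\in\F_q^e$ and use the inputs $a_s+\bM_s\zeta$. Given the user's randomness, the new input vector is uniform on $\{a':\Phi a'=\Phi a\}$. Hence decoding is unchanged, and the received state depends on the files only through $x^K$.

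Let $|T|=t$. The projection of $\ker\Phi$ to the inputs of $T$ is onto, since otherwise a nonzero vector in the row space of $\Phi$ would be supported there. So $\bM_T$ has full row rank. Given $(K,\Omega)$, its law is invariant under right multiplication by $\mathrm{GL}_e(\F_q)$, which acts transitively on the $tN\times e$ matrices of full row rank. Thus $\bM_T$ is uniform on these matrices and independent of $(K,Q_T)$.
\end{proof}

\section{$[6,3]$-coded QPIR example with $3$-collusion}

We illustrate the first scheme with $n=6$, $k=t=3$ and $\cC=u\star\cP_3$. The rate of \cite{source,jsac} is then $1/3$, and their queries are evaluations of random quadratic polynomials. A fixed preliminary download lets us use polynomials of degree one.

Take $\beta=12$ and divide the stripes of each file into four blocks of three. Let $y_{s,B}\in\F_q^3$ be the symbols of server $s$ in block $B$, and put $v_s=(1,\lambda_s,\lambda_s^2)$.
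\begin{enumerate}
\item Server $s$ sends $\ip{v_s}{y_{s,B}}$ in the clear for each block $B$.
\item For each later round and each block, the user draws uniform $z\in(\F_q[x]_{<2})^3$ and $\alpha\in\F_q^6$. Server $s$ gets the coefficients $z(\lambda_s)+\alpha_sv_s$ for that block. At two of the servers, the user adds $1$ to the coefficient of a wanted symbol.
\item Each server feeds the resulting combination of all its symbols into a $2$-round.
\item The user removes the terms $\alpha_s\ip{v_s}{y_{s,B}}$, which are known from Step 1. The terms containing $z$ vanish by \eqref{eq:res}, since $1+1+2=n-2$. Two equations for the two wanted symbols remain.
\end{enumerate}

For a set $T$ of three servers, the map $(z,\alpha_T)\mapsto(z(\lambda_s)+\alpha_sv_s)_{s\in T}$ is injective. Indeed, the three values of $z$ satisfy a linear relation with nonzero coefficients, while the three $v_s$ are independent. Both spaces have dimension $9$, so $T$ sees uniform queries.

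One use of the sum transmission protocol supports two $2$-rounds, so nine uses deliver all $36$ symbols. For $m=2$, Step 1 costs eight qudits per server, and the rate is $36/(6\cdot17)=6/17>1/3$. Lemma~\ref{lem:mask} makes the scheme symmetric at the same rate, as we check in general below.

\section{$[n,k]$-GRS coded QPIR with $t$-collusion}\label{sec:first}

Let $\cC=u\star\cP_k$ and fix an integer $0\le c<\min\{k,t\}$. Put
\[
\nu_1=\min\{r+c,\lfloor n/2\rfloor\},\qquad\nu_2=\min\{r+c,n-\nu_1\},\qquad\beta=t(\nu_1+\nu_2).
\]
Then $\nu_1+\nu_2=\min\{n,2(r+c)\}$. Take $\bH$ from Lemma~\ref{lem:matrix} with $(p,p')=(t-c,t)$. The space $R_s=\ker\bH(\lambda_s)\subseteq\F_q^t$ has dimension $c$, and we fix a public basis of it.

\subsection{A scheme with a preliminary download}

\noindent\textbf{Preparation Step.} Divide the stripes of all files into $m\beta/t$ blocks of $t$. Let $y_{s,B}\in\F_q^t$ be the symbols of server $s$ in block $B$. The servers prepare $kt$ uses of the sum transmission protocol. Each provides a $\nu_1$-round and a $\nu_2$-round, as surplus outputs can be ignored. Call these the \emph{main rounds}.

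List $k\beta$ wanted symbols of file $K$: the $e$-th is the symbol of stripe $\lceil e/k\rceil$ at the server congruent to $e$ modulo $n$. Each stripe occurs with $k$ distinct servers. Cut the list into consecutive segments, giving $\nu_i$ symbols to each $\nu_i$-round. The symbols of a segment lie at distinct servers.

\begin{enumerate}
\item For each block $B$, server $s$ sends in the clear the inner products of $y_{s,B}$ with the $c$ basis vectors of $R_s$.
\item Independently for each main round and block $B$, the user draws uniform $z_B\in(\F_q[x]_{<t-c})^t$ and uniform $\rho_{s,B}\in R_s$, $s\in[n]$. Server $s$ receives
\[
Q_{s,B}=z_B(\lambda_s)+\rho_{s,B}+\xi_{s,B}.
\]
Here $\xi_{s,B}$ is the unit vector selecting the round's wanted symbol if $y_{s,B}$ contains one, and is zero otherwise.
\item The input of server $s$ to the round is $a_s=\sum_B\ip{Q_{s,B}}{y_{s,B}}$.
\item For each main $\nu_i$-round and each $h\in\{1,x,\dots,x^{\nu_i-1}\}$, the user computes
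\begin{equation}\label{eq:dec}
\sum_sh(\lambda_s)\Big(a_s-\sum_B\ip{\rho_{s,B}}{y_{s,B}}\Big).
\end{equation}
\end{enumerate}
The queries do not depend on the result of Step 1, so all responses can be sent together.

\subsection{Properties of the scheme}

\begin{lemma}\label{lem:c1}
The user recovers $x^K$ with zero error.
\end{lemma}
\begin{proof}
Each subtracted term in \eqref{eq:dec} is a known combination of the symbols of Step 1. The terms containing $z_B$ vanish by \eqref{eq:res}, because
\[
(r+c-1)+(t-c-1)+(k-1)=n-2.
\]
What remains is an invertible Vandermonde system in the $\nu_i$ wanted symbols of the round. The user thus obtains $k$ code symbols of every stripe of $x^K$.
\end{proof}

\begin{lemma}\label{lem:p1}
The scheme is $t$-private and satisfies the hypothesis of Lemma~\ref{lem:mask}.
\end{lemma}
\begin{proof}
Let $|T|=t$. The linear map $(z,\rho_T)\mapsto(z(\lambda_s)+\rho_s)_{s\in T}$ goes between spaces of dimension $t(t-c)+tc=t^2$. If $(z,\rho_T)$ is in its kernel, then $\bH(\lambda_s)z(\lambda_s)=0$ for $s\in T$. The entries of $\bH z$ have degree less than $t$, so $\bH z=0$. Lemma~\ref{lem:matrix} gives $z=0$, and then $\rho_T=0$. The map is therefore bijective. Hence the queries to $T$ are uniform whatever the $\xi_{s,B}$ are, independently over rounds and blocks.

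The rows of $\Phi$ are the forms \eqref{eq:dec}. In a nontrivial combination of them, the inputs of some main round have coefficients $h(\lambda_s)$ with $h\ne0$ and $\deg h<r+c$. Since $c\le k-1$, we have $r+c\le n-t$. So more than $t$ of these coefficients are nonzero.
\end{proof}

\begin{theorem}\label{thm:first}
For every $[n,k]$-GRS code, every $t\le n-k$ and every integer $0\le c<\min\{k,t\}$, there is a symmetric $t$-private scheme with zero error and rate
\[
R=\left(\frac{n}{\min\{n,2(r+c)\}}+\frac{nmc}{kt}\right)^{-1}.
\]
\end{theorem}
\begin{proof}
A file has $kt(\nu_1+\nu_2)$ symbols. Each server sends $mc(\nu_1+\nu_2)$ qudits in Step 1 and $kt$ qudits in the main rounds. Now apply Lemmas~\ref{lem:mask}, \ref{lem:c1} and~\ref{lem:p1}.
\end{proof}

\begin{remark}
The decoder \eqref{eq:dec} depends on the user's randomness and reuses Step 1 in every round. This places the scheme outside the strongly linear class covered by the upper bound of \cite{jsac}. Sending all inputs classically gives a symmetric classical scheme of rate $(n/(r+c)+nmc/(kt))^{-1}$. For an honest user and finite $m$, this can exceed the value $r/n$ conjectured for symmetric PIR in \cite{ws}.
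\end{remark}

\section{Coded QPIR above $2r/n$ for every number of files}\label{sec:second}

Theorem~\ref{thm:first} gives no gain once $m$ is large. We now assume $r<\tau$, that is, $2r<n$. The sum transmission protocol then offers a $\tau$-round along with each $r$-round. To use its surplus outputs, we let only some of the files take part in each $\tau$-round. Organizing downloads by subsets of files is an idea of Sun and Jafar \cite{sjcoll}, carried over to coded and colluding servers in \cite{lifting}. Here the user does not see the individual responses, and Lemma~\ref{lem:matrix} lets us cancel the unwanted files from the sums alone.

Suppose that $\cC=u\star\cP_k$, and put $\cD=\cP_t$; or that $\cC$ is any MDS code with $n=k+t$, and put $\cD=\cC^\perp$. In both cases $\cD$ is an $[n,t]$-MDS code and
\begin{equation}\label{eq:star}
\sum_sh(\lambda_s)\,v_s\,y_s=0\qquad\text{for }h\in\F_q[x]_{<r},\ v\in\cD,\ y\in\cC .
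\end{equation}
This follows from \eqref{eq:res} in the first case and from $r=1$ in the second. These are the query codes of \cite{fghk} and \cite{tge}. Fix an integer $\mu$ with $r\le\mu\le\tau$, and take $\bG,\bH$ from Lemma~\ref{lem:matrix} with $(p,p')=(r,\tau)$.

\subsection{A scheme with sparse rounds}

\noindent\textbf{Preparation Step.} Let $W$ be the set of words $w\in[\tau]^m$ with at least one letter $w_i\le r$, so that $|W|=\tau^m-(\tau-r)^m$. For each $w\in W$ the servers prepare one use of the sum transmission protocol with an $r$-round and a $\tau$-round. All files are \emph{active} in the $r$-round. File $i$ is active in the $\tau$-round if $w_i\le r$. This layout is public and does not depend on $K$.

The user groups the words that agree outside position $K$. If one of their common letters is at most $r$, the group has $\tau$ words and is called a \emph{line}. The $\tau$-rounds of a line, ordered by $w_K$, all have the same active files other than $K$, and file $K$ is active in the first $r$ of them. There are $\tau^{m-1}-(\tau-r)^{m-1}$ lines. The other $r(\tau-r)^{m-1}$ words are called \emph{lone}. Only file $K$ is active in their $\tau$-rounds.

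\begin{enumerate}
\item In every round in which file $K$ is active, each server $s$ gets a uniform coefficient vector $\gamma_s\in\F_q^\beta$ for that file.
\item In every $r$-round, the $n$ coefficients for each stripe of each other file form a uniform word of $\cD$.
\item For every line and each stripe of each active file other than $K$, the user draws uniform $v^{(1)},\dots,v^{(\tau)}\in\cD$. The coefficients of server $s$ for that stripe in the $\tau$-rounds of the line are the entries of
\[
\bG(\lambda_s)^{-\mathsf T}\,(v^{(1)}_s,\dots,v^{(\tau)}_s)^{\mathsf T}.
\]
\item In every round, each server inputs the prescribed combination of its symbols of the active files.
\end{enumerate}
All random choices are independent. The procedure is repeated $L$ times with fresh randomness, on the same files. We set
\begin{equation}\label{eq:E}
E=2r|W|+(\mu-r)\,r(\tau-r)^{m-1},\qquad\beta=\lfloor LE/k\rfloor-\lceil\sqrt L\rceil,
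\end{equation}
with $L$ large enough that $\beta\ge1$.

\subsection{Properties of the scheme}

\begin{lemma}\label{lem:c2}
The user recovers $x^K$ with error at most $2^nq^{-\sqrt L}$.
\end{lemma}
\begin{proof}
Say that a round in which file $K$ is active \emph{yields $\nu$ equations} if the user obtains
\begin{equation}\label{eq:yield}
\sum_sh(\lambda_s)\ip{\gamma_s}{y_s^K}\qquad\text{for all }h\in\F_q[x]_{<\nu}.
\end{equation}
By \eqref{eq:star}, every $r$-round yields $r$ equations. The $\tau$-round of a lone word yields $\tau$ equations, of which the user keeps the $\mu$ with $\deg h<\mu$.

For a line, let $a_s\in\F_q^\tau$ collect the inputs of server $s$ to its $\tau$-rounds. For $z\in(\F_q[x]_{<r})^\tau$, the entries of $\bG z$ have degree less than $\tau$. The user can therefore compute
\begin{equation}\label{eq:phi}
\varphi_z=\sum_s\ip{\bG(\lambda_s)z(\lambda_s)}{a_s}.
\end{equation}
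A stripe of another file, with codeword $y$, contributes $\sum_\ell\sum_sz_\ell(\lambda_s)v_s^{(\ell)}y_s$, which is zero by \eqref{eq:star}. Writing $\gamma_s^{(j)}$ for the vector of Step 1 in the $j$-th round of the line, we get
\[
\varphi_z=\sum_{j=1}^r\sum_s(\bH z)_j(\lambda_s)\ip{\gamma_s^{(j)}}{y_s^K}.
\]
By Lemma~\ref{lem:matrix}, $\bH z$ ranges over all of $(\F_q[x]_{<\tau})^r$. So each of these $r$ rounds yields $\tau$ equations. One repetition thus yields
\[
r|W|+r\tau\big(\tau^{m-1}-(\tau-r)^{m-1}\big)+\mu r(\tau-r)^{m-1}=E
\]
equations.

Decoding can fail only if some nonzero file makes all the expressions \eqref{eq:yield} zero. Fix a nonzero file whose encoding has exactly $j$ zero columns, so $j<k$. In each round, the values $\ip{\gamma_s}{y_s^K}$ at the other $n-j$ servers are independent and uniform. The $\nu$ equations of the round, restricted to these servers, have rank
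\[
\min\{\nu,n-j\}\ge\nu(n-j)/n\ge\nu(k-j)/k.
\]
The rounds are independent, so all expressions vanish with probability at most $q^{-LE(k-j)/k}$. There are at most $\binom njq^{(k-j)\beta}$ such files. Hence the error is at most
\[
\sum_{j=0}^{k-1}\binom nj q^{-(k-j)(LE/k-\beta)}\le2^nq^{-\sqrt L}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:p2}
The scheme is $t$-private. If $\mu\le n-t$, it satisfies the hypothesis of Lemma~\ref{lem:mask}.
\end{lemma}
\begin{proof}
Any $t$ coordinates of a uniform word of $\cD$ are jointly uniform, and Step 3 applies an invertible matrix at each server. Thus any $t$ servers see independent uniform coefficients for all active files in all rounds, whatever $K$ is.

The rows of $\Phi$ are the forms used in the proof of Lemma~\ref{lem:c2}, with $h$ and $z$ running through bases. The $r$-rounds, the $\tau$-rounds of lone words, and the lines have disjoint sets of inputs, so we may treat each separately. In the first two cases the coefficients are the values of a nonzero polynomial of degree less than $\mu\le n-t$. In \eqref{eq:phi} with $z\ne0$, server $s$ is absent only if $z(\lambda_s)=0$, which happens for fewer than $r\le n-t$ servers. In every case more than $t$ servers are involved.
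\end{proof}

\begin{theorem}\label{thm:second}
Let $2r<n$. Let $\cC$ be a GRS code, or any MDS code if $n=k+t$. Then, for every $m\ge2$,
\[
C_m\ge\frac{2r+(n-2r)\,\pi_m}{n},\qquad
C_m^\sym\ge\frac{2r+\min\{n-2r,\,k-1\}\,\pi_m}{n},
\qquad\text{where }\ \pi_m=\frac{r(\tau-r)^{m-1}}{\tau^m-(\tau-r)^m}>0 .
\]
\end{theorem}
\begin{proof}
The download is $Ln|W|$ qudits. By \eqref{eq:E} and Lemma~\ref{lem:c2}, as $L\to\infty$ the error tends to zero and the rate tends to $E/(n|W|)=(2r+(\mu-r)\pi_m)/n$. Privacy holds by Lemma~\ref{lem:p2}. For the first bound take $\mu=\tau$. For the second take $\mu=\min\{\tau,n-t\}$ and apply Lemma~\ref{lem:mask}, noting that $\tau-r=n-2r$ and $n-t-r=k-1$.
\end{proof}

\subsection{$[4,2]$-coded QPIR example}

Let $n=4$ and $k=t=m=2$, so $r=1$, $\tau=3$ and $W=\{11,21,31,12,13\}$. For $K=1$, the first three words form a line and the last two are lone. A download of $20$ qudits gives five equations from the $1$-rounds, three from the line, and $2\mu$ from the lone words. The limiting rate is $7/10$ for $\mu=3$. For $\mu=2$ it is $3/5$, with server privacy. The rate of \cite{source,jsac} is $1/2$.

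\section{Capacity of QPIR from coded and colluding servers}

In this section the scheme is arbitrary and $t$-private, with error $\varepsilon\le1/2$. All entropies are implicitly conditioned on $\Omega$, and a subscript $K$ names the requested file. Put $d(S)=\sum_{s\in S}d_s$ and $d=d([n])/n$, so the rate is $k\beta/(nd)$. With $h_2$ the binary entropy in bits, Fano's inequality and data processing give
\begin{equation}\label{eq:fano}
I_K(X^K;\cA)\ge F:=(1-\varepsilon-h_2(\varepsilon))\,k\beta .
\end{equation}

Privacy is used as follows. Let $T,J$ be disjoint sets of servers with $|T|\le t$, and consider the moment when only the servers in $T$ have acted. Given $\Omega$, the joint state of the files, $\cA_T$ and $\cB_J$ is determined by $Q_T$. Each of its entropies is thus an average over $Q_T$, and so
\begin{equation}\label{eq:priv}
\text{entropies involving only the files, $\cA_T$ and $\cB_J$ do not depend on $K$.}
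\end{equation}

\subsection{MDS-coded storage}

The upper bounds of \cite{shcoll} for $k=1$ and of \cite{jsac} for $t=1$ show that some of the responses say little about the requested file, and bound the others by twice their size. We follow this outline. The difficulty is to control $k+t-1$ responses when privacy concerns only $t$ servers. We first do so conditionally on some stored symbols of the requested file, and then remove the conditioning by a covering argument of the Han--Shearer type.

\begin{lemma}\label{lem:key}
If $T,J\subseteq[n]$ are disjoint and $|T|=t$, then
\[
\sum_{K=1}^mI_K(X^K;\cA_{T\cup J}\,|\,Y_J^K)\le2d(T).
\]
\end{lemma}
\begin{proof}
Given $(K,\Omega)$, the responses $\cA_J$ are produced from $\cB_J$ and $Y_J$. Also $I(X^K;Y_J|Y_J^K)=0$, since the files are independent. By data processing and the chain rule,
\[
I_K(X^K;\cA_{T\cup J}|Y_J^K)\le I_K(X^K;\cA_T\cB_JY_J|Y_J^K)=I_K(X^K;\cA_T\cB_J|Y_J).
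\]
By \eqref{eq:priv}, we may replace $I_K$ by $I_1$ in the last term. The files remain independent given $Y_J$, because they are encoded separately. With $X=(X^1,\dots,X^m)$, (E2) and the chain rule give
\[
\sum_{K=1}^mI_1(X^K;\cA_T\cB_J|Y_J)\le I_1(X;\cA_T\cB_J|Y_J)=I_1(X;\cA_T|\cB_JY_J)\le2d(T).
\]
The equality holds because $\cB_J$ is independent of the files, which local channels at $T$ do not change. The last step is (E1).
\end{proof}

\begin{theorem}\label{thm:conv}
For every $[n,k]$-MDS code, $t\le n-k$ and $m\ge2$, put
\[
\Delta=\min_{1\le j\le\min\{k,t\}}\Big(r-1+j+\frac{kt}{jm}\Big),
\]
where $j$ is an integer. Then $C_m\le\min\{1,2\Delta/n\}$ and $C_m^\cl\le\Delta/n$.
\end{theorem}
\begin{proof}
Fix $j$. Choose $\cI\subseteq S\subseteq[n]$ with $|\cI|=k$ and $|S|=k+t-j$. Let $U_1,\dots,U_k$ be the $k$ cyclic shifts of a set of $j$ consecutive elements of $\cI$. Each element of $\cI$ lies in $U_\ell$ for exactly $j$ values of $\ell$. Put $J_\ell=\cI\setminus U_\ell$ and $T_\ell=S\setminus J_\ell$, so that $|T_\ell|=t$.

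The variables $Y_s^K$, $s\in\cI$, are independent and jointly equivalent to $X^K$. By the chain rule and (E2),
\begin{align*}
I_K(X^K;\cA_S|Y^K_{J_\ell})
&=\sum_{s\in U_\ell}I_K\big(Y_s^K;\cA_S\,\big|\,Y^K_{J_\ell\cup(U_\ell\cap[s-1])}\big)\\
&\ge\sum_{s\in U_\ell}I_K\big(Y_s^K;\cA_S\,\big|\,Y^K_{\cI\cap[s-1]}\big).
\end{align*}
Summing over $\ell$ and using the chain rule again,
\[
j\,I_K(X^K;\cA_S)\le\sum_{\ell=1}^kI_K(X^K;\cA_S|Y^K_{J_\ell}).
\]
On the other hand, \eqref{eq:fano} and (E1) give $F\le I_K(X^K;\cA_S)+2d([n]\setminus S)$. We average over $K$ and apply Lemma~\ref{lem:key} to each pair $(T_\ell,J_\ell)$ to obtain
\[
F\le\frac2{jm}\sum_{\ell=1}^kd(T_\ell)+2d([n]\setminus S).
\]
The same holds for the images of these sets under any permutation of the servers. Averaging over all permutations, and using $n-|S|=r-1+j$, gives
\[
F\le2d\Big(\frac{kt}{jm}+r-1+j\Big).
\]
Also $F\le nd$ by (E1). Letting $\varepsilon\to0$ proves the quantum bound.

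Both factors $2$ came from $I(U;\cA|\cB)\le2\log\dim\cA$. For classical systems $I(U;\cA|\cB)\le H(\cA)\le\log\dim\cA$, which proves the classical bound.
\end{proof}

The classical proof also works with $d_s=H(\cA_s|Q_s)$, so it covers responses of variable length.

\begin{corollary}\label{cor:limit}
Let $\cC$ be a GRS code, or any MDS code if $n=k+t$. Then
\[
\lim_{m\to\infty}C_m=\lim_{m\to\infty}C_m^\sym=\min\Big\{1,\frac{2(n-k-t+1)}n\Big\},\qquad
\lim_{m\to\infty}C_m^\cl=1-\frac{k+t-1}n .
\]
\end{corollary}
\begin{proof}
Taking $j=1$ gives $\Delta\le r+kt/m$, which proves the upper bounds. The quantum lower bound is Theorem~\ref{thm:first} with $c=0$ for GRS codes, and Theorem~\ref{thm:second} otherwise, since an MDS code with $n=2$ is GRS. The classical rate $r/n$ is achieved for all $m$ in \cite{fghk} for GRS codes and in \cite{tge} for $n=k+t$.
\end{proof}

\begin{corollary}\label{cor:order}
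Let $\cC$ be a GRS code. Put $\sigma=\sqrt{kt/m}$ and
\[
\Gamma=\max\{r,\sigma,n/m\},\qquad\Gamma^\sym=\max\{r,\min\{\sigma,k\},k/m\}.
\]
Then
\[
\tfrac23\Gamma\le nC_m\le6\Gamma,\qquad\tfrac23\Gamma^\sym\le nC_m^\sym\le6\Gamma^\sym .
\]
\end{corollary}
\begin{proof}
\emph{Upper bounds.} Take $j=\min\{\lceil\sigma\rceil,k,t\}$. Then $j-1\le\sigma$ and $\sigma^2/j\le\max\{\sigma,t/m,k/m\}$, so $\Delta\le3\Gamma$. If $\sigma\le k$, then $j=\min\{\lceil\sigma\rceil,t\}$ and $\sigma^2/j\le\max\{\sigma,k/m\}$, so $\Delta\le3\Gamma^\sym$.

For $\sigma>k$ we use the bound $nC_m^\sym\le2(n-t)$ of \cite{shcoll}, which in our model follows quickly. Fix a value of $Q_T$ of positive probability, where $|T|=t$. It occurs both for $K=1$ and for $K=2$. In a symmetric scheme, the state of $\cA_T$ therefore depends only on $x^1$ and only on $x^2$, so it is constant. Hence $I_K(X^K;\cA_T)=0$ and $F\le2d([n]\setminus T)$. Averaging over $T$ gives $nC_m^\sym\le2(r+k-1)\le4\Gamma^\sym$.

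\emph{Lower bounds.} Theorem~\ref{thm:first} with $c=0$ gives $nC_m^\sym\ge r$. Next let $\eta=\min\{\sigma,k,t\}$ and $c=\lfloor\eta/2\rfloor$. Then $\min\{n,2(r+c)\}\ge\eta$, so
\[
\frac1{nR}\le\frac1\eta+\frac{\eta}{2\sigma^2}\le\frac3{2\eta},\qquad\text{and}\qquad nC_m\ge nC_m^\sym\ge\tfrac23\eta .
\]
Downloading all files gives $nC_m\ge n/m$. If $\sigma>\eta$, then $\sigma<\sigma^2/\min\{k,t\}\le n/m$. This proves the bound for $C_m$.

If $\min\{\sigma,k\}>\eta$, then $\eta=t$ and $\sigma<\sigma^2/t=k/m$. It remains to show $nC_m^\sym\ge\frac23k/m$, for which a standard one-time pad suffices. The servers share $m$ independent uniform keys of the size of a file. The first $k$ servers send all their symbols, with those of file $i$ padded by key $i$. The keys are replicated, so the user can fetch key $K$ symmetrically by Theorem~\ref{thm:first} for the repetition code, with $c=0$. Since $n-t\ge k$, the rate satisfies $1/R\le m+\max\{1,n/(2k)\}$. Thus $k/(nR)\le m+1\le3m/2$.
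\end{proof}

For $n=k+t$, Corollary~\ref{cor:order} shows that the rate $2/n$ is within a constant factor of $C_m$ precisely when $m$ is at least of order $kt$.

\subsection{Replicated storage}

For $k=1$ and $t\le n/2$ the capacity is $1$ \cite{shcoll}. In the remaining range, Theorem~\ref{thm:second} is optimal.

\begin{theorem}\label{thm:rep}
For $k=1$, $n/2<t<n$ and every $m\ge2$,
\[
C_m=\frac{n-t}{n}\left(1+\frac1{1-\theta^m}\right),\qquad\text{where }\ \theta=\frac{2t-n}{t}.
\]
\end{theorem}
\begin{proof}
Here $\tau=t$, $r=n-t<t$ and $\theta=(t-r)/t$. Since $(n-2r)\pi_m=r\theta^m/(1-\theta^m)$, Theorem~\ref{thm:second} gives the lower bound.

For the upper bound we condition on the files one at a time, as in the classical argument of \cite{sjcoll}, but we track a difference of two entropies. Let $e_j^K(i)$ be the average of $H_K(\cA_S|X^1,\dots,X^i)$ over all $j$-subsets $S$ of $[n]$. By \eqref{eq:priv} it does not depend on $K$ when $j\le t$, and then we omit $K$. Define
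\[
f_i=e_t(i)-e_r(i),\qquad0\le i\le m.
\]
Let $(M,P,P')$ be a uniformly random partition of $[n]$ into parts of sizes $t-r$, $r$, $r$. Then $f_i$ is the average of $H(\cA_M|\cA_P,X^1,\dots,X^i)$, and also of the same expression with $P'$ in place of $P$. Weak monotonicity and (E1) give
\begin{equation}\label{eq:f}
0\le f_i\le(t-r)d .
\end{equation}

The Araki--Lieb inequality, applied to a $t$-subset and its complement, gives $e_n^K(i)\ge f_i$. By strong subadditivity, the increments $e_{j+1}^K(i)-e_j^K(i)$ do not increase with $j$. Since $e_r(i)\le rd$, it follows that
\[
e_n^K(i)\le e_t(i)+\frac r{t-r}f_i=e_r(i)+\frac{f_i}\theta\le rd+\frac{f_i}\theta .
\]
Now take $K=i$. By \eqref{eq:fano} and (E2),
\[
F\le I_i(X^i;\cA|X^1,\dots,X^{i-1})=e_n^i(i-1)-e_n^i(i)\le rd+\frac{f_{i-1}}\theta-f_i .
\]
Multiply by $\theta^i$ and sum over $i\in[m]$. The sum telescopes, and \eqref{eq:f} yields
\[
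(F-rd)\,\frac{\theta(1-\theta^m)}{1-\theta}\le f_0-\theta^mf_m\le\theta td .
\]
As $t(1-\theta)=r$, this says $F\le rd\,(1+1/(1-\theta^m))$. Divide by $nd$ and let $\varepsilon\to0$.
\end{proof}

For example, with $n=3$ and $t=m=2$, the quantum capacity is $7/9$. The symmetric quantum capacity is $2/3$ \cite{shcoll}, and the classical capacity is $3/5$ \cite{sjcoll}.

\section{Conclusions and future work}

For GRS-coded storage, and for every MDS code with $n=k+t$, the rate $\min\{1,2r/n\}$ is the limit of the QPIR capacity as the number of files grows. Unless it equals one, it is not the capacity for any finite number of files. For GRS codes we have found the order of the capacity for all parameters, and for replication its exact value.

Three questions remain. The first is the exact capacity for finite $m$ and $k\ge2$. The second is whether the rates of Theorem~\ref{thm:second} can be reached with zero error and with a number of stripes that is not exponential in $m$. The third is whether the limits of Corollary~\ref{cor:limit} hold for all MDS codes when $n>k+t$; Theorem~\ref{thm:conv} shows that no MDS code can exceed them.

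\end{document}
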